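# The Index of Nonspatial Product Systems and their Product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skeide constructed a product of spatial product systems of Hilbert modules under which the index is additive. His construction needs a central unital unit in each factor, and it uses the chosen units. We construct a product of arbitrary continuous product systems over an arbitrary unital C\*-algebra that involves no choices. It is commutative and associative, and the index is additive under it. The product is nonzero as soon as one factor has a continuous unit, central or not. For spatial factors we recover Skeide's product, which therefore does not depend on the reference units. This was known for Hilbert spaces. Our product is defined by a Trotter formula. We show that no associative product can obey this formula whenever it converges, once both factors are allowed to lack continuous units.

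## 1. Introduction

**Index and product.** Arveson's index [1] is additive under the tensor product of product systems of Hilbert spaces. For product systems of Hilbert modules over a unital C\*-algebra $B$, no tensor product is available. Skeide [17] found a substitute for *spatial* systems, those with a central unital reference unit. Their index is a correspondence over $B$, and his product $\circledcirc$ satisfies
$$\operatorname{ind}(E\circledcirc F)=\operatorname{ind}E\oplus\operatorname{ind}F$$
[17, Theorems 5.1 and 6.7].

Two questions arise. First, does the product depend on the reference units? Automorphisms need not act transitively on these [19]. Second, does the product extend to nonspatial systems [17, 10.3]? Over a C\*-algebra, even a system generated by its continuous units may fail to be spatial, or to embed into a spatial system [2, 6].

**Earlier work.** For $B=\mathbb C$, Bhat, Liebscher, Mukherjee and Skeide [3] proved independence of the reference units; see also [4]. They identify the product with the subsystem $(E\otimes F^I)\vee(E^I\otimes F)$ of the tensor product, where $E^I$ is the subsystem generated by the units. For general $B$, Kečkić and Vujošević [10] defined the index of any continuous product system with a continuous unit. They related it by an embedding to the index of an exterior tensor product, an operation that changes the coefficient algebra. To our knowledge, both questions have remained open for modules.

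**The result.** We give the index $-\infty$ to systems without continuous units, and put $-\infty\oplus K=-\infty$. The *zero system* has fibres $\{0\}$ for $t>0$, and all products with it are zero.

**Main Theorem.** *Let $B$ be a unital C\*-algebra. There is a canonical product $E\circledast F$ of continuous product systems over $B$ with the following properties.*

1. *If $E$ or $F$ has a continuous unit, then $E\circledast F$ is a continuous product system. Otherwise it is the zero system.*
2. *Up to canonical isomorphism, $\circledast$ is commutative and associative, and the trivial system is neutral.*
3. *The continuous units of $E\circledast F$ are exactly the products $\xi\circledast\eta$ of continuous units of the factors, and*
$$\operatorname{ind}(E\circledast F)\cong\operatorname{ind}E\oplus\operatorname{ind}F .$$
4. *If $E$ and $F$ are spatial, then $E\circledast F\cong E\circledcirc F$ for every choice of continuous reference units.*

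No separability is assumed. For $B=\mathbb C$ we obtain $(E\otimes F^I)\vee(E^I\otimes F)$, which is also zero when neither factor has units. Section 8 gives the obstruction to extending our formula to that case. It also shows that independence of the reference units fails without continuity.

**Contents.** Section 2 shows that every continuous product system is generated by infinite matrices that multiply like units. Section 3 describes the continuous units and the index. In Section 4 we interlace matrices from two systems over fine partitions and prove that their inner products converge. Section 5 builds the product from these limits. Sections 6 and 7 prove additivity and associativity. Two proofs that adapt known techniques are in the appendix.

We use the inductive limit construction of [7, 2] and telescoping estimates of the kind in [17, 13]. Matrix spaces and Trotter products occur in a related way in quantum stochastic analysis [15, 14].

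**Conventions.** For Hilbert modules see [11]. Tensor products $\odot$ are completed, and we write $xy$ for $x\odot y$. A partition $\mathfrak t=(t_n,\dots,t_1)$ has length $|\mathfrak t|=\sum t_\nu$ and mesh $\|\mathfrak t\|=\max t_\nu$. We write $\mathfrak t\ge\mathfrak s$ if $\mathfrak t$ refines $\mathfrak s$. The symbols $O$ and $o$ refer to norms as $t\downarrow0$.

Throughout, $M=B^{**}$. For a correspondence $X$ over $B$, we denote by $X''$ its completion to a von Neumann correspondence over $M$. The unit ball of $X$ is strongly dense in that of $X''$, by Kaplansky's theorem. A product system $E$ gives a product system $E''$ of von Neumann correspondences.

## 2. Continuous product systems and matricial units

In this section we introduce a substitute for units that exists in every continuous product system.

A product system $E=(E_t)_{t\ge0}$, with $E_0=B$, is **continuous** if it is a Banach bundle over $\mathbb R_+$ whose inner product and multiplication are continuous. The definition in [16] also asks for embeddings into a fixed module. These always exist; see the appendix. Isomorphisms are required to preserve continuous sections.

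A **continuous unit** is a unit $\xi$ that is a continuous section and whose semigroup $\langle\xi_t,\bullet\,\xi_t\rangle$ is uniformly continuous. We write $\mathcal U(E)$ for the set of continuous units and $E^I$ for the subsystem they generate.

Call $E$ **uniform** if $\|\langle x_t,\bullet\,x_t\rangle-\mathrm{id}\|\to0$ for one continuous section $x$ with $x_0=1$. The difference of two such sections tends to $0$, so the condition then holds for all of them. Thus a system with a continuous unit is uniform, and for $\xi,\xi'\in\mathcal U(E)$ we have
$$\langle\xi_t,\bullet\,\xi'_t\rangle=\exp(tL^{\xi,\xi'})$$
with a bounded generator.

In a uniform system, a unit that is continuous at $0$ belongs to $\mathcal U(E)$. Right continuity follows from $\xi_{t+\varepsilon}=\xi_t\xi_\varepsilon$. For left continuity, take a continuous section $y$ with $y_t=\xi_t$. Then $(y_{t-\varepsilon}-\xi_{t-\varepsilon})\xi_\varepsilon\to0$, while $\|z\xi_\varepsilon\|\ge\|z\|/2$ for all $z$ when $\varepsilon$ is small.

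Let $M_\infty(B)$ be the space of $\mathbb N\times\mathbb N$ matrices over $B$ with uniformly bounded finite corners. *Continuity and equicontinuity on this space always refer to entrywise norm convergence on bounded sets.* Completely bounded maps on $B$ act on it entrywise.

For a correspondence $X$, let $C(X)$ be the space of bounded right linear maps $B^\infty\to X^\infty=\ell^2(X)$. We view these as matrices with entries $A(i,j)\in X$ and columns $Ae_j$. Matrix multiplication maps $C(X)\times C(Y)$ contractively to $C(X\odot Y)$. For $A,A'\in C(X)$ and $a\in M_\infty(B)$, define $\langle A,aA'\rangle\in M_\infty(B)$ by
$$\langle A,aA'\rangle_{ij}=\lim_N\sum_{k,l\le N}\langle A(k,i),a_{kl}A'(l,j)\rangle .$$
Then
$$\|\langle A,aA'\rangle_{ij}\|\le\|Ae_i\|\,\|a\|\,\|A'e_j\|,\qquad \langle AD,aA'D'\rangle=\langle D,\langle A,aA'\rangle D'\rangle. \tag{2.1}$$

A bounded family of such matrices is **tight** if, for each $j$, the tails of the $j$-th columns tend to $0$ uniformly over the family. If $A,A'$ range over tight families, then the maps $\langle A,\bullet\,A'\rangle$ are equicontinuous.

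**2.1 Definition.** A **matricial unit** of $E$ is a family $U_t\in C(E_t)$ such that:

* $U_0=1$, $U_sU_t=U_{s+t}$, and $\|U_t\|\le e^{\kappa t}$ for some $\kappa$;
* the entries are continuous sections, and $\{U_t:t\le t_0\}$ is tight for each $t_0$.

We regard a continuous unit $\xi$ as the diagonal matricial unit $\xi1$. For every matricial unit and every continuous section $x$ with $x_0=1$,
$$\|U_te_j-x_te_j\|\to0\qquad(t\downarrow0). \tag{2.2}$$
The maps $T^{U,U'}_t=\langle U_t,\bullet\,U'_t\rangle$ form a semigroup on $M_\infty(B)$ that is jointly continuous in $(t,a)$. For $c\in B^\infty$, let $U_t[c]\in E_t$ be the first entry of $U_tc$.

**2.2 Lemma.** *Every $x\in E_t$ equals $U_t[c]$ for a contractive matricial unit $U$ and some $c\in B^\infty$ with $\|c\|\le\|x\|$.*

The proof is in the appendix.

A **word** is a product $b_nU^n_{t_n}(i_n,j_n)\cdots b_1U^1_{t_1}(i_1,j_1)b_0$ with $b_\nu\in B$. The closed spans of the words in a set of matricial units form the subsystem it generates. To compute the inner product of two words, pass to a common refinement of their partitions. By (2.1), the result is obtained by composing maps $T^{U,U'}_s$ with multiplications by matrices having one nonzero entry. Hence the semigroups determine the generated system.

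**2.3 Lemma.** *Let $S^{W,W'}$, for $W,W'$ in a nonempty set, be jointly continuous semigroups on $M_\infty(B)$, each with a bound $e^{\kappa t}$. Suppose that*
$$\sum_{k,l}c_k^*S_t^{W_k,W_l}(a_k^*a_l)c_l\ge0$$
*for all finite families of finitely supported matrices $a_k$ and columns $c_k$. Then there is a unique continuous product system generated by matricial units $W$ with $T^{W,W'}=S^{W,W'}$.*

*Proof.* Kolmogorov decomposition gives a correspondence $X_t$ generated by elements $W_t(i,j)$ with
$$\langle W_t(i,j),bW'_t(k,l)\rangle=S_t^{W,W'}(be_{ik})_{jl}.$$
Let $p_N$ be the projection onto the first $N$ coordinates. Joint continuity gives $S_t^{W,W}(1-p_N)_{jj}\to0$ locally uniformly in $t$. So $W_t\in C(X_t)$, these matrices are tight on bounded time intervals, and $\langle W_t,\bullet\,W'_t\rangle=S_t^{W,W'}$.

By the semigroup law, $W_{s+t}\mapsto W_sW_t$ defines coassociative bilinear isometries $X_{s+t}\to X_s\odot X_t$. As in [7, Theorem 4.8], the inductive limits of $X_{t_n}\odot\cdots\odot X_{t_1}$ over partitions form a product system.

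The inner product of two words of equal total length is jointly continuous in the lengths of all their factors. Indeed, it is continuous on each of the finitely many closed sets where the division points have a fixed order. Therefore the words whose lengths are fixed multiples of $t$ are sections defining a Banach bundle, and in this bundle every word depends continuously on its lengths. Products of words are words, so multiplication is continuous. Uniqueness holds because the semigroups determine all inner products of words. ∎

## 3. Units and the index

In this section we parametrize the continuous units and show that some of them are almost central. Until Lemma 3.5 we assume $\mathcal U(E)\ne\emptyset$.

Consider the finite sums $x=\sum a_i\xi^ib_i$ with $\xi^i\in\mathcal U(E)$ and $\sum a_ib_i=0$. They form a bimodule with semi-inner product
$$\lim_{t\downarrow0}t^{-1}\langle x_t,x'_t\rangle=\sum_{i,j}b_i^*L^{\xi^i,\xi'^j}(a_i^*a'_j)b'_j .$$
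Its Hausdorff completion is the **index** $K=\operatorname{ind}E$. We write $[x]$ for the class of $x$.

Fix $\xi^0\in\mathcal U(E)$ and put
$$L=L^{\xi^0,\xi^0},\quad d(b)=[b\xi^0-\xi^0b],\quad \zeta_\xi=[\xi-\xi^0],\quad \beta_\xi=L^{\xi^0,\xi}(1)-L(1).$$
Expanding $\xi=\xi^0+(\xi-\xi^0)$ gives
$$L^{\xi,\xi'}(b)=L(b)+\langle\zeta_\xi,b\zeta_{\xi'}\rangle+\langle\zeta_\xi,d(b)\rangle+\langle d(b^*),\zeta_{\xi'}\rangle+\beta_\xi^*b+b\beta_{\xi'}. \tag{3.1}$$
We always have $\xi_t-\xi'_t=O(\sqrt t)$, and $b\xi_t-\xi_tb=O(\sqrt t)$ uniformly for $\|b\|\le1$. Moreover,
$$\zeta_\xi=\zeta_{\xi'}\iff\xi_t-\xi'_t=o(\sqrt t)\iff\xi_t-\xi'_t=O(t).$$

The next lemma is essentially due to Liebscher and Skeide [13]. The appendix contains a short proof.

**3.1 Lemma.** *Let $x$ be a sum as above, let $\beta\in B$, and put $y_t=(\xi^0_t+x_t)e^{t\beta}$. There is $\xi\in\mathcal U(E)$ with $\xi_t-y_t=O(t)$ and $\langle\xi^0_t,\xi_t-y_t\rangle=O(t^2)$.*

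**3.2 Proposition.** *The map $\xi\mapsto(\beta_\xi,\zeta_\xi)$ is a bijection from $\mathcal U(E)$ onto $B\times K$.*

*Proof.* If two units have the same parameters, their four mutual generators agree by (3.1). Their difference therefore has norm zero.

By Lemma 3.1 the range contains every $(\beta,[x])$, so it is dense. Suppose the parameters of $\xi^n$ converge. Then $L^{\xi^n,\xi^m}$ converges in norm as $n,m\to\infty$, so $\xi^n_t$ converges locally uniformly in $t$. The limit is a continuous unit whose generators are the limits of the generators. Hence it has the limiting parameters. ∎

Thus $K$ is the Kolmogorov decomposition of the kernel $L^{\xi,\xi'}-L^{\xi,\xi^0}-L^{\xi^0,\xi'}+L$. This is the index of [10] and, when $\xi^0$ is central and unital, that of [17]. We call a set of continuous units **bounded** if their parameters are bounded.

We use the following theorem of Barreto, Bhat, Liebscher and Skeide [2], which rests on Christensen and Evans [9]. The description of the units is from [12].

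> Let a product system of von Neumann correspondences over $M$ be generated by units whose mutual semigroups are uniformly continuous. Then it is the strongly closed time ordered Fock system over a von Neumann correspondence $\mathcal K$, with a central unital vacuum $\omega$. The units that together with $\omega$ have uniformly continuous semigroups include the given ones. They correspond bijectively to pairs $(\gamma,k)\in M\times\mathcal K$, with $\omega$ corresponding to $(0,0)$, and their generators are
> $$b\mapsto\langle k,bk'\rangle+\gamma^*b+b\gamma'. \tag{3.2}$$

Apply this to $(E^I)''$, and write $(\gamma_\xi,k_\xi)$ for the pair belonging to $\xi$. By (3.2), the map $[\sum a_i\xi^ib_i]\mapsto\sum a_ik_{\xi^i}b_i$ embeds $K$ in $\mathcal K$. With $(\gamma_0,k_0)$ the pair of $\xi^0$, we obtain
$$d(b)=bk_0-k_0b,\qquad k_\xi=k_0+\zeta_\xi,\qquad\gamma_\xi=\gamma_0+\beta_\xi-\langle k_0,\zeta_\xi\rangle. \tag{3.3}$$
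In particular, the $L^{\xi,\xi'}$ are completely bounded, uniformly on bounded sets of units.

**3.3 Lemma.** $\mathcal K=K''$.

*Proof.* Let $k\perp K$. By (3.2) and (3.3), the units $(\gamma_0,k_0)$ and $(\gamma_0-\langle k_0,k\rangle,k_0+k)$ have the same generator against every $\xi\in\mathcal U(E)$. They therefore have the same inner products with all words in these units, so they coincide. Hence $k=0$. ∎

**3.4 Lemma.** *There is a bounded net $\xi^\lambda$ in $\mathcal U(E)$ with $\|L^{\xi^\lambda,\xi^\lambda}(b)\|\to0$ for all $b\in B$.*

*Proof.* By Hahn–Banach, a convex subset of a Banach space has the same distance from $0$ as its weak\* closure in the bidual. We use this twice. Fix a finite self-adjoint set $\Phi\subset B$ and $\varepsilon>0$.

By Lemma 3.3, $-k_0$ is a weak\* limit of elements $\zeta\in K$ with $\|\zeta\|\le\|k_0\|$. Along such a net, $d(b)+b\zeta-\zeta b\to0$ weakly in $K$. So we can choose $\zeta$ in this ball such that $k=k_0+\zeta$ satisfies $\|bk-kb\|<\varepsilon$ for $b\in\Phi$.

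Now consider $\langle k,bk\rangle+\gamma^*b+b\gamma$, with $\gamma=\gamma_0+\beta-\langle k_0,\zeta\rangle$, as a function of $\beta\in M$. It is real affine and weak\* continuous. For $\beta\in B$ it is $L^{\xi,\xi}(b)$, where $\xi$ has parameters $(\beta,\zeta)$. At the point $\beta_*$ where $\gamma=-\frac12\langle k,k\rangle$, its value is
$$\tfrac12\langle k,bk-kb\rangle+\tfrac12\langle b^*k-kb^*,k\rangle,$$
of norm at most $2\|k_0\|\varepsilon$ for $b\in\Phi$. Hence some $\beta\in B$ with $\|\beta\|\le\|\beta_*\|$ gives norm less than $(2\|k_0\|+1)\varepsilon$ on $\Phi$. The bounds on $\zeta$ and $\beta$ do not depend on $\Phi$ or $\varepsilon$. ∎

We also need to enlarge the coefficients while keeping continuity.

**3.5 Lemma.** *Let $E$ be uniform, and let $x$ be a continuous section with $x_0=1$. Let $\widehat E\subset E''$ be the norm closed product system over $M$ generated by $E$, and possibly by a central unital unit $\omega$ of $E''$ with $\omega_t-x_t\to0$. Then $\widehat E$ is a uniform continuous product system over $M$. The matricial units of $E$, and $\omega$, are matricial units of $\widehat E$.*

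*Proof.* Passing to the bidual preserves the norm of $\langle x_t,\bullet\,x_t\rangle-\mathrm{id}$. By (2.2), the mutual semigroups of the listed generators therefore satisfy $T_\varepsilon(a)_{ij}\to a_{ij}$ uniformly on the unit ball of $M_\infty(M)$. Together with $T_{t+\varepsilon}=T_\varepsilon T_t$ and tightness, this gives joint continuity. Apply Lemmas 2.2 and 2.3. ∎

If $E$ has a continuous unit, we always include the vacuum of $(E^I)''$ in $\widehat E$. Then $\widehat E$ is spatial.

## 4. Trotter products of matricial units

In this section we prove the limit theorem on which the product is based. Let $E$ and $F$ be continuous product systems. The letters $U,\xi$ denote matricial and continuous units of $E$, and $V,\eta$ those of $F$.

A pair $(U,V)$ is **admissible** if at least one member is a continuous unit. Put
$$(UV)_{\mathfrak t}=U_{t_n}V_{t_n}\cdots U_{t_1}V_{t_1}\in C(E_{t_n}\odot F_{t_n}\odot\cdots\odot E_{t_1}\odot F_{t_1}).$$
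By (2.1),
$$S_{\mathfrak t}:=\langle(UV)_{\mathfrak t},\bullet\,(U'V')_{\mathfrak t}\rangle=T^{V,V'}_{t_1}T^{U,U'}_{t_1}\cdots T^{V,V'}_{t_n}T^{U,U'}_{t_n}.$$
We state the next three lemmas for pairs $(U,\eta)$. The same proofs apply to pairs $(\xi,V)$.

**4.1 Lemma.** *Let $V=\eta$ and $V'=\eta'$ range over a bounded set. Put $T=T^{U,U'}$, $L=L^{\eta,\eta'}$, and let $t=|\mathfrak t|\le t_0$. The maps $S_{\mathfrak t}$ are equicontinuous, and the matrices $(U\eta)_{\mathfrak t}$ are tight. With $r_\nu=t_1+\dots+t_{\nu-1}$,*
$$S_{\mathfrak t}=T_t+\sum_\nu t_\nu T_{r_\nu}LT_{t-r_\nu}+O(t^2). \tag{4.1}$$
*The constant depends only on $t_0$, the bounded set, and the growth bounds of $U,U'$. As $\|\mathfrak t\|\to0$, $S_{\mathfrak t}(a)$ converges entrywise, uniformly in $t\le t_0$, to*
$$T^L_t(a):=\sum_{m\ge0}\ \int_{s_0+\dots+s_m=t}T_{s_0}LT_{s_1}\cdots LT_{s_m}(a)\,ds_1\cdots ds_m .$$

*Proof.* Write $e^{t_\nu L}=\mathrm{id}+t_\nu L_\nu$ and multiply out. The $L_\nu$ act entrywise, and $L_\nu=L+O(t_\nu)$ in completely bounded norm. The terms containing $m$ of them have total norm at most $e^{\kappa t}(Ct)^m/m!$. This gives (4.1) and allows us to treat each $m$ separately.

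For fixed $m$, the terms are compositions of $2m+1$ maps from equicontinuous families, with weights of bounded sum. Up to an error $O(\|\mathfrak t\|)$, they form a Riemann sum for the $m$-th integral, whose integrand is entrywise continuous. This proves equicontinuity and convergence. For tightness, take $U'=U$ and $\eta'=\eta$, and apply equicontinuity to $1-p_N\to0$. ∎

The central estimate says that a mixed second difference is negligible. Put
$$D_{\mathfrak t}=(U\eta)_{\mathfrak t}-(U\eta')_{\mathfrak t}-(U'\eta)_{\mathfrak t}+(U'\eta')_{\mathfrak t}.$$

**4.2 Lemma.** *Let $Z$ be any of these four terms. For $\|a\|\le1$ and $t=|\mathfrak t|$,*
$$\langle Z,aD_{\mathfrak t}\rangle=O(t),\qquad\langle Z,aD_{\mathfrak t}\rangle_{ij}=o(t)\quad\text{for each }i,j.$$
*Both estimates are uniform in $a$, in $\mathfrak t$, and in $\eta,\eta'$ from a bounded set.*

*Proof.* Let $Z=(U''\eta'')_{\mathfrak t}$ and use (4.1). The terms of order zero cancel, which gives the first estimate.

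Put $T=T^{U'',U}$ and $T'=T^{U'',U'}$. The terms of order one are combinations, with total weight $2t$, of expressions
$$T_rL(T_{t-r}-T'_{t-r})(a)+(T_r-T'_r)LT'_{t-r}(a).$$
By (2.1) and (2.2), each entry of $(T_s-T'_s)(b)$ tends to $0$ as $s\downarrow0$, uniformly for bounded $b$. The maps $T_rL$ are equicontinuous. Hence each entry of the displayed expression tends to $0$, with the stated uniformity. ∎

Let $\mathfrak t\ge\mathfrak s=(s_m,\dots,s_1)$, and let $\mathfrak t_\nu$ be the part of $\mathfrak t$ that subdivides $s_\nu$. Put
$$Y_\nu=(U\eta')_{\mathfrak t_\nu}+(U'\eta)_{\mathfrak t_\nu}-(U'\eta')_{\mathfrak t_\nu}.$$

**4.3 Lemma.** *For each $j$, $\|((U\eta)_{\mathfrak t}-Y_m\cdots Y_1)e_j\|\to0$ as $\|\mathfrak s\|\to0$. This is uniform in $\mathfrak t\ge\mathfrak s$, in $|\mathfrak s|\le t_0$, and in $\eta,\eta'$ from a bounded set.*

*Proof.* Put $Z_\nu=(U\eta)_{\mathfrak t_\nu}=Y_\nu+D_{\mathfrak t_\nu}$. Let each of the letters $A,A'$ stand for $Y$ or $Z$. Set $\Phi_\nu=\langle A_\nu,\bullet\,A'_\nu\rangle$ and $\Psi_\nu=\langle Z_\nu,\bullet\,Z_\nu\rangle$.

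By Lemma 4.2 and its adjoint, $\Phi_\nu-\Psi_\nu$ is $O(s_\nu)$ in norm and $o(s_\nu)$ in each entry, uniformly on the unit ball. In particular, $\|\Phi_\nu\|\le e^{Cs_\nu}$. Now
$$\Phi_1\cdots\Phi_m-\Psi_1\cdots\Psi_m=\sum_\nu\Psi_1\cdots\Psi_{\nu-1}(\Phi_\nu-\Psi_\nu)\Phi_{\nu+1}\cdots\Phi_m .$$
The maps $\Psi_1\cdots\Psi_{\nu-1}$ are equicontinuous by Lemma 4.1. So the $(j,j)$ entry of the $\nu$-th summand, applied to $1$, is uniformly $o(s_\nu)$, and the sum of these entries tends to $0$. Thus the four inner products that make up the squared norm agree asymptotically. ∎

**4.4 Proposition.** *For any two admissible pairs, $S_{\mathfrak t}(a)$ converges entrywise as $\|\mathfrak t\|\to0$, locally uniformly in $t=|\mathfrak t|$. The limits form a jointly continuous semigroup $T^{U,U'}*T^{V,V'}$ on $M_\infty(B)$, which is unchanged if $E$ and $F$ are interchanged.*

*Proof.* If $V,V'$ are both continuous units, or $U,U'$ are, convergence and symmetry follow from Lemma 4.1. Up to adjoints, the remaining case is that of pairs $(U,\eta)$ and $(\xi,V)$.

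In that case both systems have continuous units. We compute over $M$, in $\widehat E$ and $\widehat F$, with central unital units $\omega^1$ and $\omega^2$. Apply Lemma 4.3 to both pairs, with
$$Y_\nu=(U\omega^2)_{\mathfrak t_\nu}+(\omega^1\eta)_{\mathfrak t_\nu}-(\omega^1\omega^2)_{\mathfrak t_\nu},\qquad Y'_\nu=(\omega^1V)_{\mathfrak t_\nu}+(\xi\omega^2)_{\mathfrak t_\nu}-(\omega^1\omega^2)_{\mathfrak t_\nu}.$$
For central $\omega$, the semigroup $T^{U,\omega}$ consists of left multiplications and $T^{\omega,V}$ of right multiplications. Each of the nine terms of $\langle Y_\nu,\bullet\,Y'_\nu\rangle$ is therefore a Trotter product of two commuting semigroups: either one is the identity, or they multiply on opposite sides. Hence
$$G_{\mathfrak s}=\langle Y_m\cdots Y_1,\bullet\,Y'_m\cdots Y'_1\rangle$$
depends neither on $\mathfrak t$ nor on the order of $E$ and $F$.

By Lemma 4.3 and (2.1), $(S_{\mathfrak t}-G_{\mathfrak s})(a)_{ij}\to0$ as $\|\mathfrak s\|\to0$, uniformly in $\mathfrak t\ge\mathfrak s$. Comparing two fine partitions with a common refinement shows that $S_{\mathfrak t}(a)_{ij}$ is Cauchy in norm. These elements lie in $B$, so their limit does too.

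In all cases the $S_{\mathfrak t}$ are equicontinuous, by tightness. Concatenating partitions then gives the semigroup law. The limit is continuous in $t$, being a locally uniform limit of the functions $t\mapsto S_{(t/n,\dots,t/n)}(a)$. With equicontinuity, this gives joint continuity. ∎

## 5. The product of continuous product systems

In this section we define the product, find small generating sets for it, and compare it with the spatial product.

**5.1 Theorem.** *If $E$ or $F$ has a continuous unit, there is a unique continuous product system generated by matricial units $U\circledast V$, one for each admissible pair, with*
$$T^{U\circledast V,\,U'\circledast V'}=T^{U,U'}*T^{V,V'} .$$

**5.2 Definition.** This system is the **product** $E\circledast F$. If there are no admissible pairs, $E\circledast F$ is the zero system.

*Proof of Theorem 5.1.* The $S_{\mathfrak t}$ are given by inner products and have exponential bounds. So their limits satisfy the hypotheses of Lemma 2.3. ∎

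By Proposition 4.4, $U\circledast V\mapsto V\circledast U$ is an isomorphism $E\circledast F\to F\circledast E$. The semigroup of $\xi\circledast\eta$ acts entrywise and is uniformly continuous. So $\xi\circledast\eta$ is a continuous unit, and
$$L^{\xi\circledast\eta,\,\xi'\circledast\eta'}=L^{\xi,\xi'}+L^{\eta,\eta'} . \tag{5.1}$$
For $B=\mathbb C$ the two semigroups in Theorem 5.1 commute. The generators are then $U\otimes\eta$ and $\xi\otimes V$, which gives the formula in the introduction.

Letting $\|\mathfrak t\|\to0$ in Lemmas 4.2 and 4.3 yields
$$(U\circledast\eta-U\circledast\eta'-U'\circledast\eta+U'\circledast\eta')_t\,e_j=o(\sqrt t), \tag{5.2}$$
$$(U\circledast\eta)_t\,e_j=\lim_{\|\mathfrak s\|\to0}\ \prod_{\nu=m}^{1}(U\circledast\eta'+U'\circledast\eta-U'\circledast\eta')_{s_\nu}\,e_j. \tag{5.3}$$
The limit in (5.3) is uniform for $\eta'$ in a bounded set.

Finally, let $U$ be contractive, $A=(U\circledast\eta-U\circledast\eta')_t$, and $k=\zeta_\eta-\zeta_{\eta'}$. The first order term of $\langle A,A\rangle$ is $\int_0^tT^{U,U}_r(\langle k,T^{U,U}_{t-r}(1)k\rangle)\,dr$. Hence, for $t\le1$,
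$$\langle A,A\rangle\le\int_0^tT_r^{U,U}(\langle k,k\rangle1)\,dr+Ct^2 . \tag{5.4}$$
Here $C$ does not depend on $U$ and is uniform for $\eta,\eta'$ in a bounded set.

**5.3 Proposition.** *Let $\mathcal S$ be a set of matricial units generating $E$. Every $U\circledast\eta$ has its entries in the subsystem $Q$ generated by $\{U'\circledast\eta':U'\in\mathcal S,\ \eta'\in\mathcal U(F)\}$.*

*Proof.* Let $\eta^\lambda$ be a net for $F$ as in Lemma 3.4, and put $L_\lambda=L^{\eta^\lambda,\eta^\lambda}$. For any mutual semigroup $T$ of matricial units of $E$,
$$T^{L_\lambda}_t(a)-T_t(a)=\int_0^tT^{L_\lambda}_rL_\lambda T_{t-r}(a)\,dr\to0$$
entrywise. Indeed, the $T_r^{L_\lambda}$ are equicontinuous, and each entry of $T_{t-r}(a)$ stays in a compact subset of $B$.

For a linear combination $w$ of words in $E_s$, let $w^\lambda$ be obtained by replacing each matricial unit $U''$ by $U''\circledast\eta^\lambda$. It follows that $\|w^\lambda\|\to\|w\|$. Apply this to the difference between $U_s(i,j)$ and an approximating combination of words in $\mathcal S$. We get
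$$\operatorname{dist}\big((U\circledast\eta^\lambda)_s(i,j),Q_s\big)\to0 .$$

Now use (5.3) with $U'\in\mathcal S$ and $\eta'=\eta^\lambda$. First fix $\mathfrak s$ so that the error is less than $\varepsilon$ for all $\lambda$. The finitely many factors are tight uniformly in $\lambda$, and the distances of their entries from $Q$ tend to $0$. The same therefore holds for the entries of their product. So each entry of $(U\circledast\eta)_t$ is within $\varepsilon$ of $Q_t$. ∎

**5.4 Proposition.** *If $F$ is the trivial system, then $U\mapsto U\circledast1$ defines an isomorphism $E\to E\circledast F$.*

*Proof.* The continuous units of $F$ are $\eta_t=e^{t\beta}$ with $\beta\in B$. Proposition 5.3, applied to the second factor with $\mathcal S=\{1\}$, shows that the $U\circledast\eta$ generate $E\circledast F$.

Here $(U\eta)_{\mathfrak t}$ belongs to $C(E_t)$. Expanding as in Lemma 4.1, its columns converge in norm to those of
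$$U^\beta_t=\sum_{m\ge0}\int_{s_0+\dots+s_m=t}U_{s_m}\beta\cdots\beta U_{s_0}\,ds_1\cdots ds_m .$$
So $(U\circledast\eta)_t\mapsto U^\beta_t$ preserves products and inner products. It sends $U\circledast1$ to $U$, and is therefore onto $E$ by Lemma 2.2. ∎

**5.5 Theorem.** *Let $\omega^1\in\mathcal U(E)$ and $\omega^2\in\mathcal U(F)$ be any central unital units. Then $E\circledast F$ is the spatial product of $(E,\omega^1)$ and $(F,\omega^2)$. In particular, the spatial product does not depend on the reference units.*

*Proof.* By [17, Theorem 5.1], the spatial product is the unique system generated by copies of $E$ and $F$ that share the reference unit and satisfy
$$\langle x,y\rangle=\langle x,\omega^1_t\rangle\langle\omega^2_t,y\rangle\qquad(x\in E_t,\ y\in F_t).$$

The maps $U\mapsto U\circledast\omega^2$ and $V\mapsto\omega^1\circledast V$ preserve all semigroups, so they embed $E$ and $F$. Both send the reference unit to $\omega^1\circledast\omega^2$. Since left and right multiplications commute,
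$$\langle(U\circledast\omega^2)_t,a(\omega^1\circledast V)_t\rangle=\langle U_t,\omega^1_t\rangle\,a\,\langle\omega^2_t,V_t\rangle.$$
By Lemma 2.2 this is the required inner product.

Finally, (5.3) with $U'=\omega^1$ and $\eta'=\omega^2$ shows that $U\circledast\eta$ lies in the subsystem generated by the two copies. So does $\xi\circledast V$, by symmetry. ∎

## 6. Additivity of the index

In this section we determine all continuous units of the product. We split a unit over $M$, where central units are available, and then bring its components back to $B$. The following lemma performs the last step.

**6.1 Lemma.** *Let $E$ be uniform and $\chi\in\mathcal U(\widehat E)$. Suppose there are $y_t\in E_t$ with*
$$y_t-\chi_t=o(\sqrt t),\qquad\langle\chi_t,y_t-\chi_t\rangle=O(t).$$
*Then there is $\xi\in\mathcal U(E)$ with $\xi_t-\chi_t=O(t)$.*

*Proof.* Put $L=L^{\chi,\chi}$ and $\mu_t=t^{-1}\langle\chi_t,y_t-\chi_t\rangle$, a bounded family in $M$. Since $b\chi_t-\chi_tb=O(\sqrt t)$ uniformly for $\|b\|\le1$,
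$$\begin{aligned}\langle\chi_t,\bullet\,y_t\rangle&=\mathrm{id}+t(L+\bullet\,\mu_t)+o(t),\\ \langle y_t,\bullet\,y_t\rangle&=\mathrm{id}+t(L+\mu_t^*\bullet+\bullet\,\mu_t)+o(t).\end{aligned} \tag{6.1}$$

Let $s=t/n$ and $y'=y_s^n\in E_t$. Taking $n$-th powers shows that (6.1) holds with $y',\mu_s$ in place of $y_t,\mu_t$, uniformly in $n$. Hence $y'-\chi_t=o(\sqrt t)$, and
$$\langle y_t,y'-y_t\rangle=\langle\chi_t,y'-y_t\rangle+o(t)=t(\mu_s-\mu_t)+o(t).$$
The left side lies in $B$. So the classes of $\mu_s$, for $s=2^{-n}$, form a Cauchy sequence in the Banach space $M/B$.

Choose $\beta\in M$ and $b_s\in B$ with $\mu_s+b_s\to\beta$ along this sequence. Replacing $y_s$ by $y_s(1+sb_s)$, we may assume $\mu_s\to\beta$. Let $\xi\in\mathcal U(\widehat E)$ have parameters $(\beta,0)$ relative to $\chi$. Then $\xi_t-\chi_t=O(t)$, and
$$y_s-\xi_s=o(\sqrt s),\qquad\langle\xi_s,y_s-\xi_s\rangle=o(s).$$
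By (6.1) with $\xi$ in place of $\chi$, both $\langle\xi_s,\bullet\,y_s\rangle$ and $\langle y_s,\bullet\,y_s\rangle$ equal $\langle\xi_s,\bullet\,\xi_s\rangle+o(s)$. Therefore $y_s^{t/s}\to\xi_t$ in norm for dyadic $t$, so $\xi_t\in E_t$ for these $t$.

For general $t$, we have $\xi_t=\lim\xi_rx_{t-r}$, where $r\uparrow t$ is dyadic and $x$ is a continuous section of $E$ with $x_0=1$. Thus $\xi$ is a unit of $E$. It is continuous at $0$, so it belongs to $\mathcal U(E)$. ∎

**6.2 Theorem.** *Every continuous unit of $E\circledast F$ has the form $\xi\circledast\eta$ with $\xi\in\mathcal U(E)$ and $\eta\in\mathcal U(F)$. Consequently, $\operatorname{ind}(E\circledast F)\cong\operatorname{ind}E\oplus\operatorname{ind}F$.*

*Proof.* Let $\chi$ be a continuous unit of $P=E\circledast F$. By commutativity we may assume $\mathcal U(F)\ne\emptyset$. If $\mathcal U(E)=\emptyset$, then $P=E\circledast F^I$ by definition, and in that case we replace $F$ by $F^I$.

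**Step 1: splitting over $M$.** The system $P$ is uniform. The semigroups of $U$ and $U\circledast\eta$ differ by $O(t)$, so $E$ is uniform too. Thus $\widehat E$ is defined, and $P$ embeds in the uniform system $\widehat P=\widehat E\circledast\widehat F$. Let $\omega^2$ be the vacuum of $(F^I)''$, and identify $\widehat E$ with its image under $U\mapsto U\circledast\omega^2$.

The projections $\pi_t=\omega^2_t\omega_t^{2*}$ form a morphism of $\widehat F$. Applied to all $\widehat F$-factors of an interlaced tensor product, they give an orthogonal projection. In the limit, $U\circledast V\mapsto U\circledast\pi V$ therefore defines a projection morphism $p$ of $\widehat P$ that preserves continuous sections. By Proposition 5.4, its range is $\widehat E$. So $\chi^1=p\chi\in\mathcal U(\widehat E)$.

If $\mathcal U(E)\ne\emptyset$, let $\omega^1$ be the vacuum of $(E^I)''$. Otherwise, let $\omega^1$ be the vacuum of the von Neumann subsystem of $E''$ generated by $\chi^1$, and adjoin it to $\widehat E$ by Lemma 3.5. In either case, Theorem 5.5 identifies $\widehat P$ with the spatial product, with reference unit $\omega$.

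Let $\chi^2\in\mathcal U(\widehat F)$ be the projection of $\chi$ onto the second factor. By [17, Theorem 5.6 and its proof], $\chi_t$ is the limit over partitions of products of the elements $\chi^1_s+\chi^2_s-\omega_se^{s\beta}$, for some $\beta\in M$. As in the proof of Lemma 3.1, this gives
$$\chi_t=\chi^1_t+\chi^2_t-\omega_t+O(t). \tag{6.2}$$

**Step 2: inner products with $E_t$.** Write an element of the unit ball of $E_t$ as $x=U_t[c]$, using Lemma 2.2, and put $z=(U\circledast\eta)_t[c]\in P_t$. Since $\pi_t\eta_t=\omega^2_te^{t\gamma_\eta}$, (5.4) gives
$$\|z-x\|\le C\sqrt t,\qquad\|pz-x\|\le Ct. \tag{6.3}$$
The constant is independent of $x$ and uniform for $\eta$ in a bounded set. Also $(1-p)\chi_t=\chi_t-\chi^1_t=O(\sqrt t)$. Therefore
$$\langle\chi_t,z\rangle=\langle\chi^1_t,pz\rangle+\langle(1-p)\chi_t,(1-p)z\rangle=\langle\chi^1_t,x\rangle+O(t).$$
The left side belongs to $B$. So
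$$\operatorname{dist}(\langle\chi^1_t,x\rangle,B)\le Ct\|x\|\qquad(x\in E_t). \tag{6.4}$$

**Step 3: $\operatorname{dist}(\chi^1_t,E_t)=o(\sqrt t)$.** Consider the seminorm $\rho(z)=\operatorname{dist}(pz,E_t)$ on $P_t$. Choose a linear functional $\varphi=\varphi_t$ on $P_t$ with $|\varphi|\le\rho$ and $\varphi(\chi_t)=\rho(\chi_t)$.

Since $\|\varphi\|\le1$, there is a state $\psi$ of $B$ with
$$|\varphi(z)|^2\le\psi(\langle z,z\rangle).$$
(Extend $\varphi$ to the linking algebra and write it as a vector functional.) Regard $\psi$ as a normal state of $M$, and extend $\varphi$ to $\widehat P_t$ with the same inequality. All constants below are independent of $t\le1$, $\varphi$ and $\psi$.

By (6.3), $|\varphi((U\circledast\eta)_t[c])|\le Ct$ for contractive $U$, $\|c\|\le1$, and $\eta$ in a bounded subset of $\mathcal U(F)$. We extend this estimate to any $\theta\in\mathcal U(\widehat F)$ that lies in $(F^I)''$.

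By Proposition 3.2 and Lemma 3.3, there is a bounded net $\eta^\lambda\in\mathcal U(F)$ with $k_\lambda:=k_{\eta^\lambda}-k_\theta\to0$ strongly. The functional
$$m\mapsto\int_0^t\psi(\langle U_rc,mU_rc\rangle)\,dr$$
on $M$ is normal, since its integrand is a norm continuous family of normal functionals, by uniformity. Its values at $\langle k_\lambda,k_\lambda\rangle$ therefore tend to $0$. Applying (5.4) to $\eta^\lambda$ and $\theta$, we obtain
$$|\varphi((U\circledast\theta)_t[c])|\le C_\theta t. \tag{6.5}$$

Take $\theta=\omega^2$. Then $|\varphi|\le Ct$ on the unit ball of $E_t$, and by strong density also on that of $\widehat E_t$. In particular, $\varphi(\chi^1_t)=O(t)$. By (6.2), it remains to show that $\varphi(\chi^2_t-\omega_t)=o(\sqrt t)$.

*Suppose $\mathcal U(E)=\emptyset$.* Then $F=F^I$, so (6.5) applies to $\theta=\chi^2$. For a fixed contractive matricial unit $U$ of $E$, (5.2) with $U'=\omega^1$ gives
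$$\chi^2_t-\omega_t=(U\circledast\chi^2-U\circledast\omega^2)_t(1,1)+o(\sqrt t).$$
The claim follows from (6.5).

*Suppose there is $\xi\in\mathcal U(E)$.* Fix $\eta\in\mathcal U(F)$. Write an element of the unit ball of $F_t$ as $y=V_t[c]$, and put $z=(\xi\circledast V)_t[c]\in P_t$. By (5.4), $z-y=O(\sqrt t)$. Moreover,
$$py=\omega_t\langle\omega_t,y\rangle=\xi_t\langle\eta_t,y\rangle+O(\sqrt t).$$
Thus $\rho(z)=O(\sqrt t)$, uniformly in $y$. So $|\varphi|\le C\sqrt t$ on the unit ball of $F_t$, and hence on that of $\widehat F_t$. Since $\chi^2_t-\omega_t=O(\sqrt t)$, the claim follows again.

**Step 4: return to $B$.** By Step 3, choose $y_t\in E_t$ with $y_t-\chi^1_t=o(\sqrt t)$. By (6.4), $\langle\chi^1_t,y_t\rangle=b_t+O(t)$ with $b_t\in B$, and necessarily $b_t=1+o(\sqrt t)$. The elements $y_tb_t^{-1}$ satisfy the hypotheses of Lemma 6.1. We obtain $\xi\in\mathcal U(E)$ with $\xi_t-\chi^1_t=O(t)$.

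In particular, the case $\mathcal U(E)=\emptyset$ cannot occur. The situation is then symmetric, so there is also $\eta\in\mathcal U(F)$ with $\eta_t-\chi^2_t=O(t)$. By (5.2) and (6.2),
$$(\xi\circledast\eta)_t=\xi_t+\eta_t-\omega_t+o(\sqrt t)=\chi_t+o(\sqrt t).$$
Thus $\chi$ and $\xi\circledast\eta$ have the same parameter $\zeta$ in $P$. Use a base unit of the form $\xi^0\circledast\eta^0$. By (5.1), $\beta_{\xi\circledast\eta}=\beta_\xi+\beta_\eta$, and
$$\langle\zeta_{\xi\circledast\eta},b\zeta_{\xi'\circledast\eta'}\rangle=\langle\zeta_\xi,b\zeta_{\xi'}\rangle+\langle\zeta_\eta,b\zeta_{\eta'}\rangle .$$
After adjusting $\beta_\xi$, Proposition 3.2 gives $\chi=\xi\circledast\eta$. The last identity shows that $\zeta_\xi\oplus\zeta_\eta\mapsto\zeta_{\xi\circledast\eta}$ is a bilinear isometry between the indices, and we have just proved that it is onto. ∎

## 7. Associativity

In this section we complete the proof of the Main Theorem. We first show that bounded perturbations commute with our Trotter limits.

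**7.1 Lemma.** *Let $T,T'$ be jointly continuous semigroups and let $L$ be completely bounded on $B$. Suppose the Trotter products defining $T*T'$ and $T^L*T'$ are equicontinuous and converge as in Proposition 4.4. Then $T^L*T'=(T*T')^L$. The same holds for a perturbation of the second factor.*

*Proof.* Denote the two Trotter products by $S_{\mathfrak t}$ and $S'_{\mathfrak t}$, and their limits by $S_t$ and $S'_t$. Then
$$S'_{\mathfrak t}-S_{\mathfrak t}=\sum_\nu S_{(t_{\nu-1},\dots,t_1)}\,T'_{t_\nu}(T^L_{t_\nu}-T_{t_\nu})\,S'_{(t_n,\dots,t_{\nu+1})}.$$
The maps
$$s^{-1}T'_s(T^L_s-T_s)=s^{-1}\int_0^sT'_sT_rLT^L_{s-r}\,dr$$
are equicontinuous and converge pointwise to $L$ as $s\downarrow0$. Passing to the limit in the sum gives
$$S'_t=S_t+\int_0^tS_rLS'_{t-r}\,dr.$$
Iterating this equation yields the series for $S^L$. ∎

**7.2 Theorem.** $(E\circledast F)\circledast G\cong E\circledast(F\circledast G)$.

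*Proof.* Call a triple $(U,V,W)$ of matricial units admissible if at least two members are continuous units. By Proposition 5.3 and Theorem 6.2, the left side is generated by the $(U\circledast V)\circledast W$ for admissible triples. Likewise, the right side is generated by the $U\circledast(V\circledast W)$. If there are no such triples, both sides are zero.

Take two admissible triples, with mutual semigroups $T^1,T^2,T^3$ in the three positions. In some position both have a continuous unit, so that semigroup is $e^{tL}$. Let $i<j$ be the other positions. By Lemmas 4.1 and 7.1,
$$(T^1*T^2)*T^3=(T^i*T^j)^L=T^1*(T^2*T^3).$$
The uniqueness in Lemma 2.3 gives the isomorphism. ∎

## 8. Limits of the construction and open problems

For a strongly continuous automorphism group $\alpha$ of $B$, let $B_\alpha$ be the continuous product system with fibres $B$, left action through $\alpha_t$, and product $x_sy_t=\alpha_t(x_s)y_t$. It is generated by the unit $1$, whose semigroup is $\alpha$. It has a continuous unit exactly when $\alpha$ is uniformly continuous, and then its index is $\{0\}$.

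**8.1 Example.** If $\alpha'$ has a bounded generator $\delta$, then $B_\alpha\circledast B_{\alpha'}\cong B_{\alpha''}$, where $\alpha''$ is the perturbation of $\alpha$ by $\delta$.

Indeed, $W=1\circledast1$ has semigroup $\alpha''$. If $\eta$ has parameters $(\beta,0)$, Lemma 7.1 shows that $1\circledast\eta$ and the matrix $W^\beta$ from the proof of Proposition 5.4 have the same semigroups against all generators. So they coincide. The same applies to $\xi\circledast1$, and Proposition 5.3 shows that $W$ generates.

For instance, let $B$ be the unitized compact operators on an infinite-dimensional Hilbert space, and let $\alpha_t=\operatorname{Ad}e^{ith}$ with $h\notin B$ bounded and self-adjoint. Then $B_\alpha$ and $B_{\alpha^{-1}}$ are nonspatial [2, Example 4.2.4], and their product is trivial.

One might hope to use the Trotter limit whenever it exists, even if neither factor has a continuous unit. This is incompatible with associativity. For Trotter sums of unbounded operators, nonassociativity was observed by Chernoff [8].

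**8.2 Proposition.** *Let $B=C(\mathbb R/\mathbb Z)$. There is no associative operation $\star$ on isomorphism classes of continuous product systems over $B$ such that $B_\alpha\star B_{\alpha'}\cong B_{\alpha''}$ whenever $(\alpha'_{t/n}\alpha_{t/n})^n\to\alpha''_t$ strongly for all $t\ge0$.*

*Proof.* Identify automorphism groups with flows on the circle. Since $B$ is commutative, different flows have nonisomorphic systems. Let $\tau^v$ be rotation with speed $v$.

Take a nonzero atomless finite measure $\mu$ on a closed Lebesgue null set $Z$ of the circle, and lift both periodically to $\mathbb R$. Put $h(x)=x+\int_0^xd\mu$. Then $\sigma_t(x)=h^{-1}(h(x)+t)$ descends to a flow on the circle, and $\sigma\ne\tau^1$. We have $x\le\sigma_\varepsilon(x)\le x+\varepsilon$, with equality on the right unless $[x,x+\varepsilon]$ meets $Z$.

Iterate $x\mapsto\sigma_\varepsilon(x)+\varepsilon$ exactly $n$ times, with $\varepsilon=t/n$. Successive points are at least $\varepsilon$ apart. So the endpoint falls short of $x+2t$ by at most the measure of the $\varepsilon$-neighbourhood of $Z$ in $[x,x+2t]$. This tends to $0$ uniformly in $x$. Hence the Trotter limit of $\sigma$ and $\tau^1$ is $\tau^2$. The opposite order gives the same limit, since the two iterates are conjugate by $\tau^1_\varepsilon$.

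Writing flows for their classes, associativity would give
$$\sigma=\sigma\star(\tau^1\star\tau^{-1})=(\sigma\star\tau^1)\star\tau^{-1}=\tau^2\star\tau^{-1}=\tau^1,$$
a contradiction. ∎

**8.3 Continuity is needed.** The product in [17] is also defined for spatial systems without a continuous structure. There it can depend on the reference units, even for $B=\mathbb C$.

Let $F$ be the Fock system of index $\mathbb C$. Let $E$ be generated by a copy of $F$ and a unital unit $\omega'$ orthogonal to it, using the direct sum construction at the start of [17, Section 5]. With the vacuum as reference unit of $E$, the product $E\circledcirc F$ contains the Fock system of index $\mathbb C^2$.

With $\omega'$ as reference unit, the product is generated by two orthogonal copies of $F$. Let $p^1,p^2$ be the projection morphisms onto them. For a unital unit $u$, each function $\|p^\ell_tu_t\|^2$ is multiplicative and at most $1$, so it is $0$ or $e^{-ct}$ for $t>0$. Their sum is at most $1$, so one of them vanishes. Then $u_t$ is orthogonal to every product with a factor from that copy, and $u$ lies in the other copy. Thus this product contains no Fock system of index $\mathbb C^2$.

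**8.4 A larger product?** Proposition 8.2 leaves room for a weaker requirement. Is there, over every $B$, a commutative and associative product with nonzero values that obeys the Trotter formula for commuting automorphism groups? For $B=\mathbb C$ the tensor product is one. We do not know the answer in general.

## Appendix: Proofs of Lemmas 2.2 and 3.1

*Proof of Lemma 2.2.* We use the module of square integrable sections, as in [18].

**Reduction to the separable case.** Start with a continuous section through $x$. Given a countable set $\Sigma$ of continuous sections, enlarge it in three ways.

* Add sections whose values at $0$ are dense in the separable unital C\*-algebra generated by all $y_0$ and $\langle y_r,z_r\rangle$ with $y,z\in\Sigma$.
* For $y,z\in\Sigma$ and $n\in\mathbb N$, add sections so that every $y_sz_r$ is within $1/n$ of a value of one of them.
* For $y\in\Sigma$ and $n\in\mathbb N$, add sections so that every $y_{s+r}$ is within $1/n$ of a finite sum of products of their values at $s$ and $r$.

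Each approximation persists on a neighbourhood of $(s,r)$, so countably many sections suffice. Iterating gives a continuous subsystem that contains $x$, is spanned by countably many sections, and has a separable unital coefficient algebra. Its matricial units are matricial units of $E$ with the same norms. So we may assume that $E$ itself is of this kind.

**Construction of $U$.** Let $X$ be the completion of the compactly supported continuous sections under $\langle f,g\rangle=\int_0^\infty\langle f_r,g_r\rangle\,dr$. Define isometries $w_t:X\odot E_t\to X$ by
$$w_t(f\odot y)_r=1_{[t,\infty)}(r)\,f_{r-t}\,y .$$
Local approximation and a partition of unity show that the range of $w_t$ is $1_{[t,\infty)}X$. So $v_t=w_t^*$ exists and is a coisometry, and $(v_s\odot\mathrm{id})v_t=v_{s+t}$.

For $g,f^i\in X$ and continuous sections $y^i$,
$$\Big\|v_tg-\sum_if^i\odot y^i_t\Big\|=\Big\|1_{[t,\infty)}g-\sum_iw_t(f^i\odot y^i_t)\Big\|$$
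is continuous in $t$. Hence $v_tg$ can be approximated by such finite sums, locally uniformly in $t$.

The module $X$ contains a vector $f$ with $\langle f,f\rangle=1$: cut off a section through $1\in E_0$ near $0$ and normalize. So $X\cong B\oplus Y$ with $Y$ countably generated. Kasparov's stabilization theorem [11, Theorem 6.2] says that $B^\infty\oplus Z\cong B^\infty$ for countably generated $Z$. Thus $X^\infty\cong B^\infty$.

Under this isomorphism, $v_t\oplus v_t\oplus\cdots$ becomes a coisometry $U_t:B^\infty\to E_t^\infty$ with $U_sU_t=U_{s+t}$. The local approximation gives continuity of the entries and tightness. Finally, take $c=U_t^*(xe_1)$. ∎

The maps $y\mapsto w_t(f\odot y)$ are defined without any separability assumption. They embed all $E_t$ isometrically in $X$, and a section is continuous exactly when its image is. These are the embeddings required in [16].

*Proof of Lemma 3.1.* If maps satisfy $\Phi_\nu=\mathrm{id}+t_\nu\Lambda+O(t_\nu^2)$ uniformly, then telescoping gives, for bounded $t=|\mathfrak t|$,
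$$\Phi_1\cdots\Phi_n=e^{t\Lambda}+O(t\|\mathfrak t\|). \tag{A.1}$$

Put $y_{\mathfrak t}=y_{t_n}\cdots y_{t_1}$, and let $\Lambda$ be the derivative of $\langle y_t,\bullet\,y_t\rangle$ at $0$. For each $\xi'\in\mathcal U(E)$, (A.1) gives
$$\langle\xi'_t,\bullet\,y_{\mathfrak t}\rangle=\langle\xi'_t,\bullet\,y_t\rangle+O(t^2), \tag{A.2}$$
uniformly in $\mathfrak t$. Since $y_t$ is a bimodule combination of finitely many units, it follows that
$$\langle y_t,\bullet\,y_{\mathfrak t}\rangle=\mathrm{id}+t\Lambda+O(t^2). \tag{A.3}$$

For $\mathfrak t\ge\mathfrak s$, apply (A.3) on each interval of $\mathfrak s$ and use (A.1). All four inner products among $y_{\mathfrak s}$ and $y_{\mathfrak t}$ equal $e^{t\Lambda}(1)+O(\|\mathfrak s\|)$. So $\xi_t=\lim y_{\mathfrak t}$ exists and defines a unit with semigroup $e^{t\Lambda}$.

By (A.3), $\xi_t-y_t=O(t)$. In particular $\xi$ is continuous at $0$, so $\xi\in\mathcal U(E)$. The remaining estimate is (A.2) with $\xi'=\xi^0$. ∎

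## References

1. W. Arveson, *Continuous analogues of Fock space*, Mem. Amer. Math. Soc., no. 409, 1989.
2. S.D. Barreto, B.V.R. Bhat, V. Liebscher and M. Skeide, *Type I product systems of Hilbert modules*, J. Funct. Anal. **212** (2004), 121–181.
3. B.V.R. Bhat, V. Liebscher, M. Mukherjee and M. Skeide, *The spatial product of Arveson systems is intrinsic*, arXiv:1006.2746.
4. B.V.R. Bhat, J.M. Lindsay and M. Mukherjee, *Additive units of product systems*, arXiv:1707.05656.
5. B.V.R. Bhat, V. Liebscher and M. Skeide, *A problem of Powers and the product of spatial product systems*, arXiv:0801.0042.
6. B.V.R. Bhat, V. Liebscher and M. Skeide, *Subsystems of Fock need not be Fock: Spatial CP-semigroups*, Proc. Amer. Math. Soc. **138** (2010), 2443–2456.
7. B.V.R. Bhat and M. Skeide, *Tensor product systems of Hilbert modules and dilations of completely positive semigroups*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. **3** (2000), 519–575.
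8. P.R. Chernoff, *Nonassociative addition of unbounded operators and a problem of Brezis and Pazy*, Bull. Amer. Math. Soc. **78** (1972), 562–563.
9. E. Christensen and D.E. Evans, *Cohomology of operator algebras and quantum dynamical semigroups*, J. London Math. Soc. **20** (1979), 358–368.
10. D.J. Kečkić and B. Vujošević, *On the index of product systems of Hilbert modules*, arXiv:1111.1935.
11. E.C. Lance, *Hilbert C\*-modules*, Cambridge University Press, 1995.
12. V. Liebscher and M. Skeide, *Units for the time ordered Fock module*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. **4** (2001), 545–551.
13. V. Liebscher and M. Skeide, *Constructing units in product systems*, arXiv:math/0510677.
14. J.M. Lindsay and K.B. Sinha, *A quantum stochastic Lie–Trotter product formula*, arXiv:1011.4637.
15. J.M. Lindsay and S.J. Wills, *Existence of Feller cocycles on a C\*-algebra*, Bull. London Math. Soc. **33** (2001), 613–621.
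16. M. Skeide, *Dilation theory and continuous tensor product systems of Hilbert modules*, QP–PQ: Quantum Probability and White Noise Analysis XV, World Scientific, 2003.
17. M. Skeide, *The index of (white) noises and their product systems*, arXiv:math/0601228.
18. M. Skeide, *$E_0$-semigroups for continuous product systems*, arXiv:math/0607132.
19. B. Tsirelson, *On automorphisms of type II Arveson systems (probabilistic approach)*, arXiv:math/0411062.
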